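\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\pd}{\partial}
\newcommand{\dg}{\mathrm{diag}}

\title{\bf A Transport Equation for Non-perturbative\\ Heat Kernel Asymptotics\\ on Homogeneous Abelian Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Laplacian of a $G\times U(1)$-connection over a closed
Riemannian manifold, with parallel $U(1)$-curvature $F$. Avramidi and Fucci
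found an expansion of its heat kernel near the diagonal as $t\to0$ with $tF$
fixed, and computed it through second order in the remaining curvatures. We
give an elementary proof of this expansion to all orders, with a remainder
estimate that is uniform for bounded $tF$. Division by the Schwinger kernel
turns the heat equation into a transport equation, which is solved on
polynomials by one integral. The maximum principle controls the error. The same
recursion gives the coefficients through second order in the curvatures, off
and on the diagonal.
\end{abstract}

%=================================================================
\section{Introduction}

Much of the local information carried by a Laplacian, in geometry as well as in
quantum field theory, is read off from the short time behavior of its heat
kernel. The classical construction of Minakshisundaram and Pleijel
\cite{MP,BGV} has three steps: factor out a Gaussian, solve transport equations,
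and estimate the error by Duhamel's formula. Its coefficients and error bounds
grow with the curvature of the bundle, so it does not describe an
electromagnetic field $F$ of size $t^{-1}$.

For a constant field in flat space the kernel is known exactly
\cite{Schwinger}. Avramidi and Fucci \cite{AF} took this kernel as the leading
term for a parallel field on a curved manifold. They derived the corrections
from a formal Volterra series, by reordering operators in a nilpotent algebra
and introducing two families of Hermite polynomials. In \cite{AF2} they
evaluated the integrals in the first diagonal correction. Related path integral
calculations appear in \cite{BDS,DK}.

The same regime arises for high powers of a line bundle, where rigorous
expansions are known even if $F$ is not parallel. Dai, Liu and Ma \cite{DLM} and
Ma and Marinescu \cite{MM} use localization by finite propagation speed,
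rescaling, and uniform Sobolev estimates for resolvents; see \cite{Kord,LMMW}
for recent developments. Ma, Marinescu and Zelditch \cite{MMZ} give a second
proof on the diagonal, which continues a parametrix on the circle bundle
analytically and applies stationary phase. A short argument by
Larra\'in-Hubach \cite{LH} concerns the leading diagonal term.

In this paper we show that the three classical steps suffice, once the Gaussian
is replaced by the Schwinger kernel. The transport equation is solved
explicitly, and the only analytic estimate needed is the maximum principle, in
which $F$ does not appear. The calculation of the coefficients also becomes
short, because a parallel two-form splits the manifold locally into K\"ahler
factors and a factor without field.

The ingredients have earlier sources. The leading term and the counting of
orders are those of \cite{AF}, and the counting is of the kind introduced by
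Getzler \cite{Getzler}. Recursions with a Schwinger prefactor are used in flat
space in \cite{FV}, and a parametrix is combined with Duhamel's formula for
another semiclassical limit in \cite{BP}. Lemma~\ref{solve} is a form of
Mehler's formula for an Ornstein--Uhlenbeck equation, and Lemma~\ref{max} is a
weak form of the diamagnetic inequality \cite{HSU}. The matrix $\Gamma$ of
Section~6 is, up to normalization, the propagator of the worldline method in a
constant field; compare \cite{BDS,DK}. All lemmas are proved below, and no
result of \cite{AF} is used.

%=================================================================
\section{Setup of the Problem}

Let $M$ be a closed Riemannian manifold of dimension $n$. Let $\mathcal V$ be a
complex vector bundle with a $G$-connection, not necessarily unitary, and $L$ a
Hermitian line bundle with a unitary connection. On $\mathcal V\otimes L$ we
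assume
\begin{equation}
[\nabla_\mu,\nabla_\nu]=\cR_{\mu\nu}+iF_{\mu\nu},\qquad \nabla F=0,
\end{equation}
where $\cR$ and $iF$ are the curvatures of $\mathcal V$ and $L$. Put
$\Box=\nabla^\mu\nabla_\mu$ and $\LL=-\Box$. The kernel $U(t|x,x')$ of
$e^{-t\LL}$ exists and is smooth for $t>0$ \cite[Ch.~2]{BGV}. We fix $M$,
$\mathcal V$ and a Hermitian metric on $\mathcal V$, and let $L$ vary.
\emph{All constants in estimates are independent of $L$, $t$, $x$ and $x'$.}

Fix $r_0>0$ with $2r_0$ less than the injectivity radius. We write
$x=\exp_{x'}y$ and $\pd=\pd/\pd y$, using an orthonormal basis at $x'$. (The
variable $u$ of \cite{AF} is $-y$.) Let $\cP(x,x')$ be parallel transport along
the geodesic and $\Delta(x,x')$ the Van Vleck--Morette determinant. A dot is the
complex \emph{bilinear} scalar product. Transposes and the trace $\tr$ refer to
tangent indices only. The Ricci matrix is $\Ric$, the scalar curvature is $R$,
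and $R_{\mu\alpha\nu\beta}=g_{\mu\nu}g_{\alpha\beta}-g_{\mu\beta}g_{\alpha\nu}$
on the unit sphere.

The matrix $\Phi=iF$ is Hermitian and satisfies $\Phi^T=-\Phi$. Functions of
$\Phi$ are defined by the spectral theorem, with removable singularities filled
in. Set
\begin{equation}
M_t=\Phi\coth t\Phi,\qquad \Lambda_t=M_t+\Phi,\qquad w=\Phi y .
\end{equation}
The Schwinger kernel is
\begin{equation}
U_0=(4\pi t)^{-n/2}J(t)\exp\Big(-\frac14\,y\cdot M_ty\Big),\qquad
J(t)=\det\Big(\frac{t\Phi}{\sinh t\Phi}\Big)^{1/2}.
\end{equation}
Since $\theta/\sinh\theta\le1\le\theta\coth\theta$ for real $\theta$,
\begin{equation}\label{gauss}
0<U_0\le(4\pi t)^{-n/2}e^{-|y|^2/4t}.
\end{equation}
We assign the dimension $j+2$ to the $j$-th covariant derivatives of the Riemann
tensor and of $\cR$.

\begin{theorem}
There are coefficients $b_k(t|x,x')$, with $b_0=1$ and $b_1=0$, that have the
following properties.
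\begin{enumerate}
\item[(i)] $b_k$ is a polynomial of parity $(-1)^k$ in $t^{-1/2}y$. It is also
a polynomial of dimension $k$ in the Riemann tensor, $\cR$ and their covariant
derivatives at $x'$. Its coefficients are universal tensor-valued functions of
$tF$, analytic for all real $tF$.
\item[(ii)] For all $N\ge0$ and $\kappa>0$ there is a constant $C$ such that
\begin{equation}\label{main}
\Big|U(t|x,x')-\cP\Delta^{1/2}U_0\sum_{k=0}^Nt^{k/2}b_k\Big|
\le Ct^{(N+1-n)/2}
\end{equation}
whenever $0<t\le1$, $t|F|\le\kappa$ and $|y|\le r_0$.
\item[(iii)] The coefficients $b_2,b_3,b_4$ are given by \eqref{b2},
\eqref{b3} and \eqref{b4}. The diagonal values of $b_2$ and $b_4$ are given by
\eqref{b2d} and \eqref{b4d}.
\end{enumerate}
\end{theorem}

Part (ii) contains the limit of \cite{AF}, in which $tF$ is fixed and
$y=O(t^{1/2})$. For example, one may take $L=L_1^{\otimes p}$ and $t=\tau/p$.
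By (i), the odd coefficients vanish at $x=x'$, so
\begin{equation}\label{diagexp}
U^{\dg}(t)\sim(4\pi t)^{-n/2}\sum_{k\ge0}t^k\,\tilde a_k^{\dg}(t),
\qquad \tilde a_k^{\dg}=J(t)\,b_{2k}^{\dg}.
\end{equation}
The estimate is uniform on $M$, so taking the fiber trace and integrating gives
the expansion of the heat trace.

For $F=0$ we can compare with the classical coefficients $a_j(x,x')$.
Uniqueness of asymptotic expansions at fixed $t^{-1/2}y$ gives
$t^{k/2}b_k=\sum_jt^ja_j^{(k-2j)}$, where $a_j^{(d)}$ is the Taylor term of
degree $d$ in $y$. This is the sense in which the $b_k$ reduce to the classical
coefficients. In particular, $b_{2k}^{\dg}=a_k^{\dg}$ when $F=0$.

We prove (i) and (ii) in Sections 3 and 4, and (iii) in Sections 5 and 6.

%=================================================================
\section{Geometric Framework}

We trivialize all bundles by parallel transport along the geodesics from $x'$.
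In this frame $\Phi$ is constant. Let $E(y)$ be the matrix of the differential
of $\exp_{x'}$ at $y$. The inverse metric in normal coordinates is
$X=(E^TE)^{-1}$, and $\Delta=(\det E)^{-1}$.

The eigenspaces of the parallel symmetric tensor $\Phi^2$ are parallel. By the
local de Rham theorem \cite[Ch.~IV]{KN}, they are tangent to the factors of a
local Riemannian product. On a factor where $\Phi^2=B^2$ with $B>0$, the tensor
$F/B$ is a parallel orthogonal complex structure, so the factor is K\"ahler.
In particular, $\Ric$ commutes with $\Phi$.

Writing $\nabla_y^j=y^{\mu_1}\cdots y^{\mu_j}\nabla_{\mu_1}\cdots\nabla_{\mu_j}$
for derivatives evaluated at $x'$, we define the matrices
\begin{equation}
(\sR_j)_{\mu\nu}=(\nabla_y^jR_{\mu\alpha\nu\beta})\,y^\alpha y^\beta,\qquad
(\cR_j)_{\mu\nu}=\nabla_y^j\cR_{\mu\nu}.
\end{equation}
The $\sR_j$ are symmetric. Curvatures without an argument are taken at $x'$.

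\begin{lemma}\label{gl}
If $\Pi$ is an even function of $\Phi$, then $E\Pi y=E^T\Pi y=\Pi y$ and
$\sR_j\Pi y=0$.
\end{lemma}
\begin{proof}
The matrices $E$ and $\sR_j$ are block diagonal for the product, and $\Pi$ is a
scalar on each block. On a single factor, $Ey=E^Ty=y$ is the Gauss lemma, and
$\sR_jy=0$ follows from the antisymmetry of the Riemann tensor.
\end{proof}

The connection form $A$ satisfies $y\cdot A=0$. Hence the contraction of its
curvature with the radial field is $(1+y\cdot\pd)A$. Integrating along rays, we
get
\begin{equation}\label{A}
A=-\frac12Zw+\cA,\qquad Z=2\int_0^1sE(sy)^T\,ds,\qquad
\cA=-\int_0^1sE(sy)^T\cR(sy)\,y\,ds .
\end{equation}
In these coordinates $\Box=\Delta(\pd+A)\cdot\Delta^{-1}X(\pd+A)$, and therefore
\begin{equation}\label{box}
\tilde\Box:=(\cP\Delta^{1/2})^{-1}\,\Box\;\cP\Delta^{1/2}
=(\pd+A)\cdot X(\pd+A)+V,
\end{equation}
where $V$ is the scalar function $\Delta^{-1/2}\Box\Delta^{1/2}$. Note that $X$,
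$Z$, $\cA$ and $V$ do not depend on $L$.

\begin{lemma}\label{transport}
For every smooth $f(t,y)$,
\begin{equation}\label{te}
(\pd_t+\LL)\big(\cP\Delta^{1/2}U_0f\big)
=\cP\Delta^{1/2}U_0\,\big(\pd_t+\Lambda_ty\cdot\pd-\pd^2-K\big)f,
\end{equation}
where
\begin{align}
Kf&=\pd\cdot(X-1)\pd f+2Y\cdot\pd f
+\big[(\pd\cdot Y)+W-\Lambda_ty\cdot\cA\big]f,\label{K}\\
Y&=X\cA-\tfrac12(XZ-1)w,\notag\\
W&=V+\tfrac14\,w\cdot(Z^TXZ-1)w-(XZ-1)w\cdot\cA+\cA\cdot X\cA .\notag
\end{align}
\end{lemma}
\begin{proof}
Conjugation by $U_0$ replaces $\pd$ with $\pd-\frac12M_ty$. Lemma~\ref{gl} gives
$XM_ty=M_ty$ and $M_ty\cdot Zw=M_ty\cdot w$. The last product is zero because
$M_t\Phi$ is antisymmetric. Thus
\[
U_0^{-1}\tilde\Box\,U_0=\tilde\Box-M_ty\cdot(\pd+\cA)
-\tfrac12\tr M_t+\tfrac14M_ty\cdot M_ty .
\]
Since $\pd_tM_t=\Phi^2-M_t^2$, the last two terms add up to
$\pd_t\log U_0-\frac14w\cdot w$. Moreover, $XA=Y-\frac12w$ and $\pd\cdot w=0$,
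so \eqref{box} reads
\[
\tilde\Box=\pd\cdot X\pd+(2Y-w)\cdot\pd+(\pd\cdot Y)+W
+\tfrac14w\cdot w-w\cdot\cA .
\]
Substitute this and use $M_ty+w=\Lambda_ty$.
\end{proof}

%=================================================================
\section{Perturbation Theory}

\subsection{Expansion of the Operator $K$}

The matrix $\mathcal J(s)=sE(sy)$ solves the Jacobi equation. As a Taylor
series, this is
\begin{equation}\label{jacobi}
\mathcal J''+\Big(\sum_{j\ge0}\frac{s^j}{j!}\sR_j\Big)\mathcal J=0,\qquad
\mathcal J(0)=0,\quad\mathcal J'(0)=1 .
\end{equation}
It follows that the Taylor coefficients of degree $d$ of $E$, $\cA$ and $V$ are
universal curvature polynomials of dimensions $d$, $d+1$ and $d+2$. In
particular,
\begin{equation}\label{van}
X-1=O(|y|^2),\qquad Z-1=O(|y|^2),\qquad \cA=O(|y|).
\end{equation}

The operator $K$ is a finite sum of terms $a(y)\,\mu\,\pd^\alpha$. Here $a$ is
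smooth and independent of $t$ and $L$, and $\mu$ is a monomial of degree
$l\le2$ in the entries of $\Phi$ and $M_t$. To the Taylor term of $a$ of degree
$d$ we assign the order $j=d-|\alpha|-2l+2$. Let $K_j$ be the sum of all terms
of order $j$. By \eqref{K} and \eqref{van}, only orders $j\ge2$ occur, and
$K_j$ has dimension $j$ in the curvatures.

Let $\cH_k$ be the space of functions $t^{k/2}p(tF,t^{-1/2}y)$, where $p$ is a
matrix-valued polynomial of parity $(-1)^k$ in its second argument, with
coefficients analytic on the space of real antisymmetric matrices. Both $t\Phi$
and $tM_t$ are analytic in $tF$, so $K_j$ maps $\cH_k$ to $\cH_{k+j-2}$. For
$f\in\cH_k$ and $m\ge0$, Taylor's theorem applied to the functions $a$ gives
\begin{equation}\label{taylor}
\Big|\Big(K-\sum_{j\le m}K_j\Big)f\Big|
\le Ct^{(k+m-1)/2}\big(1+t^{-1/2}|y|\big)^{D}
\end{equation}
with some $C$ and $D$, provided $t\le1$, $t|F|\le\kappa$ and $|y|\le2r_0$.

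\subsection{Solution of the Transport Equation}

For $0<s\le t$ define
\begin{equation}\label{OS}
\Omega(t,s)=e^{(s-t)\Phi}\frac{\sinh s\Phi}{\sinh t\Phi},\qquad
\Sigma(t,s)=\frac{\sinh s\Phi\,\sinh(t-s)\Phi}{\Phi\sinh t\Phi}
=\frac{\sinh^2s\Phi}{\Phi^2}(M_s-M_t).
\end{equation}
For a polynomial $f$ put
\begin{equation}\label{T}
(T_{t,s}f)(y)=\big(e^{\pd\cdot\Sigma\pd}f\big)(\Omega y).
\end{equation}
The exponential is a finite sum.

\begin{lemma}\label{solve}
Let $k\ge2$ and $f\in\cH_{k-2}$. Then $c(t)=\int_0^tT_{t,s}f(s)\,ds$ belongs to
$\cH_k$ and satisfies $(\pd_t+\Lambda_ty\cdot\pd-\pd^2)c=f$.
\end{lemma}
\begin{proof}
Put $s=t\tau$. The matrices $\Omega/\tau$ and $\Sigma/(t\tau)$ are analytic in
$(\tau,tF)$, also at $\tau=0$, because $\sinh\theta/\theta$ has no real zeros.
A monomial of $f(s)$ has the form $\varphi(sF)s^{(k-2-d)/2}y^\alpha$, where
$d=|\alpha|\equiv k\pmod 2$. In its image under $T_{t,s}$, the term with
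$l\le d/2$ factors $\Sigma$ equals
\[
t^{(k-2)/2}\,\tau^{(k-2+d)/2-l}
\]
times a homogeneous polynomial of degree $d-2l$ in $t^{-1/2}y$, with
coefficients analytic in $(\tau,tF)$. The exponent of $\tau$ is a nonnegative
integer. Hence $c\in\cH_k$, and we may differentiate under the integral.

From \eqref{OS} we get $\pd_t\Omega=-\Omega\Lambda_t$ and
$\pd_t\Sigma=\Omega\Omega^T$. By the chain rule,
$\pd_tT_{t,s}=(\pd^2-\Lambda_ty\cdot\pd)T_{t,s}$. Since $T_{t,t}$ is the
identity, the equation for $c$ follows.
\end{proof}

We now define $b_k=t^{-k/2}c_k$ by the recursion
\begin{equation}\label{rec}
c_0=1,\qquad c_1=0,\qquad
c_k(t)=\int_0^tT_{t,s}\sum_{j=2}^kK_j(s)\,c_{k-j}(s)\,ds .
\end{equation}
By induction, $c_k$ belongs to $\cH_k$ and is a universal polynomial of
dimension $k$ in the curvatures. This proves part (i) of the theorem.

\subsection{Estimate of the Remainder}

\begin{lemma}\label{max}
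There is a constant $\lambda\ge0$, independent of $L$, such that
$\sup|e^{-t\LL}\varphi|\le e^{\lambda t}\sup|\varphi|$ for all smooth sections
$\varphi$.
\end{lemma}
\begin{proof}
Write $\nabla=\nabla^0+\Theta$, where $\nabla^0$ is unitary and $\Theta$ is a
one-form with values in $\operatorname{End}\mathcal V$. Neither $\Theta$ nor
$\nabla^0\Theta$ depends on $L$. For $\psi=e^{-t\LL}\varphi$,
\[
(\pd_t-\Box)|\psi|^2=-2|\nabla^0\psi|^2
+2\operatorname{Re}\big(2\Theta\cdot\nabla^0\psi
+(\operatorname{div}\Theta+\Theta\cdot\Theta)\psi,\ \psi\big)
\le2\lambda|\psi|^2
\]
by the Cauchy--Schwarz inequality. Apply the scalar maximum principle to
$e^{-2\lambda t}|\psi|^2$.
\end{proof}

Choose a smooth cutoff $\chi(|y|)$ that equals $1$ for $|y|\le r_0$ and $0$ for
$|y|\ge2r_0$. Put
\[
U^{(N)}=\chi\,\cP\Delta^{1/2}U_0\sum_{k\le N}c_k .
\]
By Lemma~\ref{solve} and \eqref{rec},
\[
\big(\pd_t+\Lambda_ty\cdot\pd-\pd^2-K\big)\sum_{k\le N}c_k
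=-\sum_{k\le N}\Big(K-\sum_{j\le N-k}K_j\Big)c_k .
\]
We insert this in \eqref{te} and apply \eqref{taylor}. The Gaussian
\eqref{gauss} absorbs all powers of $t^{-1/2}|y|$. The terms with a derivative
of $\chi$ are bounded by a power of $t^{-1}$ times $Ce^{-r_0^2/4t}$, since
$|F|\le\kappa/t$. The condition $t|F|\le\kappa$ persists at earlier times, so
\begin{equation}\label{res}
\sup_x\big|(\pd_s+\LL)U^{(N)}(s)\big|\le Cs^{(N-1-n)/2},\qquad0<s\le t .
\end{equation}
The constant is uniform in $x'$ because $M$ is compact.

Duhamel's formula on $[\varepsilon,t]$ reads
\[
U^{(N)}(t)-e^{-(t-\varepsilon)\LL}U^{(N)}(\varepsilon)
=\int_\varepsilon^te^{-(t-s)\LL}(\pd_s+\LL)U^{(N)}(s)\,ds .
\]
Let $\varepsilon\to0$ with $L$ and $t$ fixed. The second term on the left is
the integral of the smooth kernel $U(t-\varepsilon)$ against
$U^{(N)}(\varepsilon)$. Substituting $y=\varepsilon^{1/2}z$ in it and using
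dominated convergence, we see that it tends to $U(t|x,x')$. For $N\ge n+1$,
Lemma~\ref{max} and \eqref{res} now give
$|U^{(N)}-U|\le Ct^{(N+1-n)/2}$. For smaller $N$, use this bound with $n+1$ in
place of $N$ and discard the extra terms, which satisfy
$|U_0c_k|\le Ct^{(k-n)/2}$. This proves part (ii).

%=================================================================
\section{Off-diagonal Coefficients}

\subsection{Covariant Taylor Expansion}

Equations \eqref{jacobi} and \eqref{A} give, up to $O(|y|^5)$,
\begin{align}
E&=1-\tfrac16\sR_0-\tfrac1{12}\sR_1-\tfrac1{40}\sR_2+\tfrac1{120}\sR_0^2,\notag\\
X&=1+\tfrac13\sR_0+\tfrac16\sR_1+\tfrac1{20}\sR_2+\tfrac1{15}\sR_0^2,\notag\\
Z&=1-\tfrac1{12}\sR_0-\tfrac1{30}\sR_1-\tfrac1{120}\sR_2+\tfrac1{360}\sR_0^2,
\label{Z}\\
XZ&=1+\tfrac14\sR_0+\tfrac2{15}\sR_1+\tfrac1{24}\sR_2+\tfrac1{24}\sR_0^2,\notag\\
Z^TXZ&=1+\tfrac16\sR_0+\tfrac1{10}\sR_1+\tfrac1{30}\sR_2+\tfrac{17}{720}\sR_0^2,
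\notag
\end{align}
as well as
\begin{equation}
\cA=-\tfrac12\cR y-\tfrac13\cR_1y-\tfrac18\cR_2y+\tfrac1{24}\sR_0\cR y+O(|y|^4).
\end{equation}
The expansion of $V$ involves no gauge field and is classical
\cite{DeWitt,Christensen}. With
$\sS_{\mu\nu}=R_{\mu\alpha\beta\gamma}R_\nu{}^{\alpha\beta\gamma}$, it is
$V=\frac16R+\frac16\nabla_yR+V_2+O(|y|^3)$, where
\begin{equation}\label{V2}
V_2=y\cdot\big(\tfrac3{40}\nabla\nabla R+\tfrac1{40}\Box\Ric
-\tfrac1{30}\Ric^2+\tfrac1{60}\sS\big)y+\tfrac1{60}\tr(\Ric\,\sR_0).
\end{equation}

Up to fourth order, the recursion \eqref{rec} involves only the polynomials
$p_j=K_j1$ and the operator $K_2$. Set
\[
q=w\cdot\sR_0w,\qquad Q_t=\tfrac14(\Lambda_t^T\cR-\cR\Lambda_t),
\]
so that $y\cdot Q_ty=\frac12\Lambda_ty\cdot\cR y$. The fields $\cR y$ and
$\sR_0w$ have zero divergence. For the second one, the divergence is
$\tr(\sR_0\Phi)-y\cdot\Ric\,\Phi y$, and both $\Phi$ and $\Ric\,\Phi$ are
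antisymmetric. Also $\sR_0\Lambda_ty=\sR_0w$ by Lemma~\ref{gl}. We can now read
off from \eqref{K}
\begin{align}
p_2(t)&=\tfrac16R+y\cdot Q_ty+\tfrac1{24}q,\label{p2}\\
p_3(t)&=\tfrac16\nabla_yR+\tfrac1{40}w\cdot\sR_1w+\tfrac13\Lambda_ty\cdot\cR_1y
-\pd\cdot\big(\tfrac1{15}\sR_1w+\tfrac13\cR_1y\big),\\
p_4(t)&=V_2+\tfrac1{120}w\cdot\sR_2w+\tfrac{17}{2880}w\cdot\sR_0^2w
+\tfrac1{12}w\cdot\sR_0\cR y+\tfrac14\cR y\cdot\cR y\notag\\
&\quad+\tfrac18\Lambda_ty\cdot\cR_2y
-\pd\cdot\big(\tfrac1{48}(\sR_2+\sR_0^2)w+\tfrac18(\cR_2+\sR_0\cR)y\big),
\label{p4}\\
K_2f&=p_2f+\tfrac13\pd\cdot(\sR_0\pd f)
-\big(\tfrac14\sR_0w+\cR y\big)\cdot\pd f .\label{K2}
\end{align}

\subsection{The Coefficients $b_2$, $b_3$ and $b_4$}

Here $\Omega$ and $\Sigma$ stand for $\Omega(t,s)$ and $\Sigma(t,s)$. By
\eqref{A1} in Appendix~A,
\begin{equation}\label{ep2}
e^{\pd\cdot\Sigma\pd}p_2(s)=m(t,s)
+y\cdot\big(Q_s-\tfrac23\Phi^2\Sigma\,\Ric\big)y+\tfrac1{24}q,
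\end{equation}
where
\begin{equation}\label{m}
m(t,s)=\tfrac16R-\tfrac23\tr(\Phi^2\Sigma^2\Ric)+(\Phi\Sigma)^{\mu\nu}\cR_{\mu\nu}.
\end{equation}
The part $M_s$ of $\Lambda_s$ drops out of $m$ because $M_s\Sigma$ is
symmetric. On each K\"ahler factor $q$ has bidegree $(2,2)$, so
$q(\Omega y)=w\cdot(\Omega\Omega^T)^2\sR_0w$. Therefore
\begin{equation}\label{b2}
t\,b_2=c_2=\int_0^tm(t,s)\,ds+y\cdot P_ty+\tfrac1{24}\,w\cdot H_t\sR_0w,
\end{equation}
with
\[
P_t=\int_0^t\Omega^T\big(Q_s-\tfrac23\Phi^2\Sigma\,\Ric\big)\Omega\,ds,\qquad
H_t=\int_0^t\frac{\sinh^4s\Phi}{\sinh^4t\Phi}\,ds .
\]
By \eqref{A1} again, the gradient of $c_2(s)$ is
$G_s=2P_sy-\frac16H_s\Phi\,\sR_0w$. The next two steps of \eqref{rec} are then
\begin{align}
t^{3/2}b_3&=\sum_{l=0}^2\frac1{l!}\int_0^t
\big[(\pd\cdot\Sigma\pd)^lp_3(s)\big](\Omega y)\,ds,\label{b3}\\
t^2b_4&=\sum_{l=0}^4\frac1{l!}\int_0^t\Big[(\pd\cdot\Sigma\pd)^l
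\Big\{p_4(s)+p_2(s)c_2(s)+\tfrac13\pd\cdot(\sR_0G_s)\notag\\
&\hspace{5cm}-\big(\tfrac14\sR_0w+\cR y\big)\cdot G_s\Big\}\Big](\Omega y)\,ds .
\label{b4}
\end{align}
The sums stop because the two polynomials have degrees at most $5$ and $8$. In
components, one sums over all partial pairings of the factors $y$ in each
monomial, replacing a pair $y^\mu,y^\nu$ by $2\Sigma^{\mu\nu}$ and an unpaired
$y^\mu$ by $(\Omega y)^\mu$.

%=================================================================
\section{Diagonal Coefficients}

Setting $y=0$ in \eqref{b2} and using the integrals $I_1,I_2$ of Appendix~B, we
obtain
\begin{equation}\label{b2d}
b_2^{\dg}=\frac14\tr\Big[\Big(\frac{\coth t\Phi}{t\Phi}
-\frac1{\sinh^2t\Phi}\Big)\Ric\Big]
+\frac12\Big(\coth t\Phi-\frac1{t\Phi}\Big)^{\mu\nu}\cR_{\mu\nu}.
\end{equation}
By parity, $b_3^{\dg}=0$.

To find $b_4^{\dg}$, fix $t$ and write $\Sigma_s=\Sigma(t,s)$. The value
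$\langle f\rangle_s=(T_{t,s}f)(0)$ is the mean of $f$ for the centered Gaussian
measure with covariance $2\Sigma_s$. From \eqref{OS} and integration by parts,
\begin{equation}\label{ibp}
\Sigma_{t-s}=\Sigma_s,\qquad \Sigma_s^{-1}=\Lambda_s-\Lambda_{s-t},\qquad
\langle\pd\cdot v\rangle_s=\tfrac12\langle\Sigma_s^{-1}y\cdot v\rangle_s .
\end{equation}
By Lemma~\ref{gl}, \emph{every divergence of the form $\pd\cdot(\sR_jv)$ has
mean zero}. The last term of \eqref{K2} is the divergence of
$-(\frac14\sR_0w+\cR y)f$. Hence \eqref{ibp} gives
$\langle K_2(s)f\rangle_s=\langle p_2(s-t)f\rangle_s$, and
\begin{equation}\label{two}
t^2b_4^{\dg}=\int_0^t\langle p_4(s)\rangle_s\,ds
+\int_0^tds\int_0^sdr\,\big\langle p_2(s-t)\;T_{s,r}\,p_2(r)\big\rangle_s .
\end{equation}

Consider the first integral. By \eqref{ibp}, the second line of \eqref{p4} has
the same mean as
\[
\tfrac18\,w\cdot\cR_2y+\tfrac1{16}(M_s-M_{t-s})y\cdot\cR_2y .
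\]
The mean of the last term is odd under $s\mapsto t-s$, so it integrates to zero.
By Wick's rule, \eqref{V2}, \eqref{A2} and \eqref{A3}, the other terms have the
total mean
\begin{align}
\mathcal G_1&=\tr\Big[\tfrac15(\Sigma_s-4\Phi^2\Sigma_s^3)\nabla\nabla R
+\tfrac1{30}\Sigma_s(\sS-\Ric^2)
-\tfrac{17}{90}\Phi^2\Sigma_s^3(\sS+4\Ric^2)\Big]\notag\\
&\quad+\tfrac43(\Phi\Sigma_s^2\Ric)^{\mu\nu}\cR_{\mu\nu}
+\tfrac12\Sigma_s^{\alpha\beta}\cR_{\mu\alpha}\cR^\mu{}_\beta\notag\\
&\quad+\Big[\tfrac12(\Phi\Sigma_s)^{\mu\nu}\Sigma_s^{\alpha\beta}
+(\Phi\Sigma_s)^{\mu\alpha}\Sigma_s^{\nu\beta}\Big]
\nabla_{(\alpha}\nabla_{\beta)}\cR_{\mu\nu}.\label{G1}
\end{align}

For the second integral put
\[
\Gamma=\Sigma_s\,\Omega(s,r)^T
=e^{(s-r)\Phi}\,\frac{\sinh r\Phi\,\sinh(t-s)\Phi}{\Phi\sinh t\Phi}.
\]
For polynomials $f$ and $h$ we have
\begin{equation}\label{wick}
\langle f\;T_{s,r}h\rangle_s=e^{2\pd_1\cdot\Gamma\pd_2}\,
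\big(e^{\pd\cdot\Sigma_s\pd}f\big)(y_1)\,
\big(e^{\pd\cdot\Sigma_r\pd}h\big)(y_2)\Big|_{y_1=y_2=0}.
\end{equation}
Indeed, \eqref{OS} gives
$\Sigma(s,r)+\Omega(s,r)\Sigma_s\Omega(s,r)^T=\Sigma_r$. So for the generating
functions $f=e^{\xi\cdot y}$ and $h=e^{\eta\cdot y}$, both sides equal
$\exp(\xi\cdot\Sigma_s\xi+2\xi\cdot\Gamma\eta+\eta\cdot\Sigma_r\eta)$.

In our case both factors on the right of \eqref{wick} have the form
\eqref{ep2}, with $Q_{s-t}$ in place of $Q_s$ in the first. Only terms of equal
degree pair with each other. The constant terms give $m(t,s)m(t,r)$. Since
$m(t,t-s)=m(t,s)$, this product has the same integral over $r<s$ as over $r>s$,
even if its factors do not commute. It therefore contributes
$\frac12(tb_2^{\dg})^2$. The quadratic terms and, by \eqref{A4}, the quartic
terms give
\begin{align}
\mathcal G_2&=8\,\Gamma^{\mu\alpha}\Gamma^{\nu\beta}
\big(Q_{s-t}-\tfrac23\Phi^2\Sigma_s\Ric\big)_{\mu\nu}
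\big(Q_r-\tfrac23\Phi^2\Sigma_r\Ric\big)_{\alpha\beta}\notag\\
&\quad+\tfrac49\tr\big[\Phi^4(\Gamma\Gamma^T)^2\sS\big].\label{G2}
\end{align}
Altogether,
\begin{equation}\label{b4d}
b_4^{\dg}=\frac12\big(b_2^{\dg}\big)^2+\frac1{t^2}\int_0^t\mathcal G_1\,ds
+\frac1{t^2}\int_0^tds\int_0^s\mathcal G_2\,dr .
\end{equation}
This completes the proof of the theorem. \qed

\medskip
The terms of \eqref{G1} with derivatives of the curvatures have parallel
coefficients, so they do not contribute to the heat trace. For $\cR=0$,
Appendix~B evaluates all the integrals:
\begin{equation}\label{closed}
b_4^{\dg}=\tfrac12\big(b_2^{\dg}\big)^2
+\tr\big[f_1(t\Phi)\nabla\nabla R+f_2(t\Phi)\,\sS+f_3(t\Phi)\Ric^2\big],
\end{equation}
where, with $h=\theta\coth\theta$ and $\omega=1/\sinh^2\theta$,
\[
f_1(\theta)=\frac{1-3(h-1)\omega}{12\theta^2},\qquad
f_2(\theta)=\frac{1-3\omega+3\theta^2\omega^2}{96\theta^2},\qquad
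f_3(\theta)=\frac{3h(h-1)\omega-1}{12\theta^2}.
\]

Two limits provide checks. At $\theta=0$ these functions take the classical
values $\frac1{30}$, $\frac1{180}$ and $-\frac1{180}$. If $\Phi^2=B^2>0$ and
$t\to\infty$, then
\[
B^2t^2b_4^{\dg}\longrightarrow
\tfrac1{32}R^2+\tfrac1{12}\Box R+\tfrac1{96}\tr\sS-\tfrac1{12}\tr\Ric^2 .
\]
This is Lu's second coefficient of the Bergman kernel \cite{Lu}, written in
Riemannian normalization.

Our $b_3$ and $b_4$ do not agree in every term with the expressions printed in
the arXiv version of \cite{AF}. The expansion (4.5) of the connection there
omits the terms that come from $\sR_1$ and $\sR_2$ in \eqref{Z}. They are nonzero
already on a surface of nonconstant curvature. The second one produces the term
$\Phi^2\Sigma_s^3\nabla\nabla R$ in \eqref{G1}, without which the limit above
would be infinite wherever $\Box R\ne0$.

%=================================================================
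\section{Conclusions}

The expansion of Avramidi and Fucci follows from the transport equation
\eqref{te}, its solution \eqref{rec}, and the maximum principle. This argument
proves that the series is asymptotic to the heat kernel, uniformly for bounded
$tF$, without resolvent estimates or stationary phase. Through second order in
the curvatures, the coefficients require only the three polynomials
$p_2,p_3,p_4$ and one application of $K_2$. On the diagonal, integration by parts
reduces that application to a multiplication. Higher coefficients come from the
same recursion with further terms of the Jacobi equation.

%=================================================================
\section*{Appendix A. Gaussian Means}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{lemma}
The polynomial $q$ is a sum of polynomials of bidegree $(2,2)$, one for each
K\"ahler factor. With $v=\sR_0w$, $\Sigma=\Sigma(t,s)$ and
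$\langle\cdot\rangle=\langle\cdot\rangle_s$,
\begin{gather}
\pd q=-4\Phi v,\qquad
(\pd\cdot\Sigma\pd)q=-16\,y\cdot\Phi^2\Sigma\,\Ric\,y,\label{A1}\\
\langle v_\mu y_\nu\rangle=16(\Phi\Sigma^2\Ric)_{\mu\nu},\qquad
\langle v\cdot v\rangle=-32\tr\big[\Phi^2\Sigma^3(\sS+4\Ric^2)\big],\label{A2}\\
\langle w\cdot\sR_2w\rangle=-96\tr\big[\Phi^2\Sigma^3\nabla\nabla R\big],
\label{A3}\\
\tfrac1{4!}(2\pd_1\cdot\Gamma\pd_2)^4\,q(y_1)q(y_2)
=256\tr\big[\Phi^4(\Gamma\Gamma^T)^2\sS\big].\label{A4}
\end{gather}
\end{lemma}
\begin{proof}
All expressions split over the factors and vanish on the factor without field.
So we may assume that $\Phi^2=B^2>0$, and that $\Sigma=\sigma$ and
$\Gamma\Gamma^T=\gamma^2$ are scalars. Choose a unitary basis $e_a$ of the
eigenspace $\Phi=B$. Write $y=z+\bar z$ with $z=z^ae_a$, so that
\[
w=B(z-\bar z),\qquad \pd^2=2\pd_a\pd_{\bar a},\qquad
\langle z^a\bar z^b\rangle=2\sigma\delta^{ab},\qquad\langle z^az^b\rangle=0 .
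\]
The K\"ahler curvature is determined by
$\rho_{a\bar bc\bar d}=-R(e_a,\bar e_b,e_c,\bar e_d)$, which is symmetric in
$a,c$ and in $b,d$. Its contractions are
\[
\rho_{a\bar ac\bar d}=\Ric_{c\bar d},\qquad
\rho_{a\bar ac\bar c}=\tfrac12R,\qquad
\sum|\rho_{a\bar bc\bar d}|^2=\tfrac14\tr\sS,\qquad
\sum|\Ric_{c\bar d}|^2=\tfrac12\tr\Ric^2 .
\]
In these terms
\[
q=-4B^2\rho_{a\bar bc\bar d}\,z^a\bar z^bz^c\bar z^d,
\]
which has bidegree $(2,2)$ and satisfies $\pd^2q=-16B^2\,y\cdot\Ric\,y$.
Since $R(\Phi y,\xi,\cdot,\cdot)=R(\Phi\xi,y,\cdot,\cdot)$, we also have
$\xi\cdot\pd q=4R(\Phi\xi,y,\Phi y,y)=-4\,\xi\cdot\Phi v$. This proves
\eqref{A1}.

It follows that $\pd^2v=8\Phi\,\Ric\,y$. Together with
$\langle v_\mu y_\nu\rangle=2\sigma\langle\pd_\nu v_\mu\rangle
=2\sigma^2\pd_\nu\pd^2v_\mu$, this gives the first formula in \eqref{A2}. Next,
\[
v\cdot v=-\frac{\pd q\cdot\pd q}{16B^2}
=-8B^2\sum_a\big|\rho_{a\bar bc\bar d}\,\bar z^bz^c\bar z^d\big|^2 .
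\]
Of the six Wick pairings, two give $\frac14\tr\sS$ and four give
$\frac12\tr\Ric^2$, each with the weight $(2\sigma)^3$. This is the second
formula in \eqref{A2}.

The part of $w\cdot\sR_2w$ of bidegree $(3,3)$ is
\[
-4B^2\,(\nabla_{\bar l}\nabla_k+\nabla_k\nabla_{\bar l})\rho_{a\bar bc\bar d}\;
z^k\bar z^lz^a\bar z^bz^c\bar z^d,
\]
and the other parts have mean zero. By the second Bianchi identity,
$\nabla_k\rho_{a\bar bc\bar d}$ is symmetric in $k,a,c$, and
$\nabla_{\bar l}\rho_{a\bar bc\bar d}$ is symmetric in $l,b,d$. So each of the
six pairings gives $-4B^2(2\sigma)^3\cdot\frac12\Box R$, which proves
\eqref{A3}.

Finally, the left side of \eqref{A4} is the sum of the four complete pairings
between the two copies of $q$. The eigenvalues of $\Gamma$ are
$\gamma e^{\pm(s-r)B}$, and each sign occurs twice in a pairing. Each pairing
therefore gives $16B^4(2\gamma)^4\cdot\frac14\tr\sS$.
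\end{proof}

%=================================================================
\section*{Appendix B. Integrals}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

Let $\theta=tB$, $h=\theta\coth\theta$ and $\omega=1/\sinh^2\theta$, and put
\[
\sigma_s=\frac{\cosh\theta-\cosh(\theta-2sB)}{2B\sinh\theta},\qquad
\gamma=\frac{\sinh rB\,\sinh(t-s)B}{B\sinh\theta}.
\]
Each integrand below is a finite sum of exponentials in $s$ and $r$. Termwise
integration of $I_k=B^{k+1}\int_0^t\sigma_s^k\,ds$ gives
\begin{equation}
I_1=\frac{h-1}2,\qquad
I_2=\frac{\theta(2+3\omega)-3\coth\theta}8,\qquad
I_3=\frac h8+\frac{5(h-1)\omega}{16}-\frac{11}{48}.
\end{equation}
In the same way,
\begin{align}
D_1=B^6\int_0^tds\int_0^s\gamma^4\,dr
&=\frac{9\theta^2\omega^2}{128}+\frac{17h\omega}{128}-\frac{13\omega}{64}
+\frac h{64}-\frac7{192},\\
D_2=B^6\int_0^tds\int_0^s\sigma_s\sigma_r\gamma^2\,dr
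&=\frac{9h^2\omega}{128}-\frac{h\omega}{256}-\frac{17\omega}{256}
+\frac h{32}-\frac{59}{768}.
\end{align}
By \eqref{m}, the functions multiplying $\Ric$ and $\cR$ in $b_2^{\dg}$ are
$\frac16-\frac{2}{3\theta}I_2$ and $I_1/\theta$, which gives \eqref{b2d}. For
$\cR=0$, equations \eqref{G1} and \eqref{G2} give
\begin{gather*}
\theta^2f_1=\tfrac15I_1-\tfrac45I_3,\qquad
\theta^2f_2=\tfrac1{30}I_1-\tfrac{17}{90}I_3+\tfrac49D_1,\\
\theta^2f_3=-\tfrac1{30}I_1-\tfrac{34}{45}I_3+\tfrac{32}9D_2,
\end{gather*}
which is \eqref{closed}.

%=================================================================
\begin{thebibliography}{99}

\bibitem{AF} I.~G. Avramidi and G.~Fucci, Non-perturbative heat kernel
asymptotics on homogeneous Abelian bundles, Commun. Math. Phys. {\bf 291}
(2009) 543; arXiv:0810.4889.

\bibitem{AF2} I.~G. Avramidi and G.~Fucci, Low-energy effective action in
non-perturbative electrodynamics in curved spacetime, arXiv:0902.1541.

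\bibitem{BP} C.~B\"ar and F.~Pf\"affle, Asymptotic heat kernel expansion in the
semi-classical limit, arXiv:0805.0704.

\bibitem{BDS} F.~Bastianelli, J.~M. D\'avila and C.~Schubert, Gravitational
corrections to the Euler--Heisenberg Lagrangian, arXiv:0812.4849.

\bibitem{BGV} N.~Berline, E.~Getzler and M.~Vergne, {\it Heat Kernels and Dirac
Operators}, Springer, 1992.

\bibitem{Christensen} S.~M. Christensen, Vacuum expectation value of the stress
tensor in an arbitrary curved background: the covariant point-separation method,
Phys. Rev. D {\bf 14} (1976) 2490.

\bibitem{DLM} X.~Dai, K.~Liu and X.~Ma, On the asymptotic expansion of Bergman
kernel, J. Differential Geom. {\bf 72} (2006) 1.

\bibitem{DeWitt} B.~S. DeWitt, {\it Dynamical Theory of Groups and Fields},
Gordon and Breach, 1965.

\bibitem{DK} M.~R. Douglas and S.~Klevtsov, Bergman kernel from path integral,
arXiv:0808.2451.

\bibitem{FV} S.~A. Franchino-Vi\~nas, C.~Garc\'ia-P\'erez, F.~D. Mazzitelli,
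V.~Vitagliano and U.~Wainstein Haimovichi, Resummed heat kernel and effective
action for Yukawa and QED, arXiv:2312.16303.

\bibitem{Getzler} E.~Getzler, A short proof of the local Atiyah--Singer index
theorem, Topology {\bf 25} (1986) 111.

\bibitem{HSU} H.~Hess, R.~Schrader and D.~A. Uhlenbrock, Kato's inequality and
the spectral distribution of Laplacians on compact Riemannian manifolds,
J. Differential Geom. {\bf 15} (1980) 27.

\bibitem{KN} S.~Kobayashi and K.~Nomizu, {\it Foundations of Differential
Geometry}, Vols. I and II, Interscience, 1963 and 1969.

\bibitem{Kord} Yu.~A. Kordyukov, Semiclassical asymptotic expansions for
functions of the Bochner--Schr\"odinger operator, arXiv:2205.09011.

\bibitem{LH} A.~Larra\'in-Hubach, Some modifications of Getzler's grading
technique, arXiv:2201.00379.

\bibitem{LMMW} B.~Liu, X.~Ma, G.~Marinescu and H.~Wang, Heat kernel asymptotics
for sequences of holomorphic line bundles, arXiv:2612.02019.

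\bibitem{Lu} Z.~Lu, On the lower order terms of the asymptotic expansion of
Tian--Yau--Zelditch, Amer. J. Math. {\bf 122} (2000) 235.

\bibitem{MM} X.~Ma and G.~Marinescu, {\it Holomorphic Morse Inequalities and
Bergman Kernels}, Birkh\"auser, 2007.

\bibitem{MMZ} X.~Ma, G.~Marinescu and S.~Zelditch, Scaling asymptotics of heat
kernels of line bundles, Contemp. Math. {\bf 644} (2015); arXiv:1406.0201.

\bibitem{MP} S.~Minakshisundaram and \AA.~Pleijel, Some properties of the
eigenfunctions of the Laplace-operator on Riemannian manifolds, Canad. J. Math.
{\bf 1} (1949) 242.

\bibitem{Schwinger} J.~Schwinger, On gauge invariance and vacuum polarization,
Phys. Rev. {\bf 82} (1951) 664.

\end{thebibliography}

\end{document}
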